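\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ba}{\mathcal{B}^a}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cls}{\overline{span}}

\title{$E_0$--Semigroups for Continuous Product Systems:\\
A Construction from the Regular Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
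\noindent
We give a short proof of Skeide's theorem that continuous product systems over
unital $C^*$--algebras come from strictly continuous $E_0$--semigroups. It starts
from the module of compactly supported continuous sections and makes one
isometry invertible.
\end{abstract}

\section{Introduction}

Arveson \cite{Arv89} attached a product system of Hilbert spaces to each
$E_0$--semigroup on the bounded operators of a Hilbert space. In a series of
papers ending with \cite{Arv90b} he proved that all product systems are obtained
in this way. Liebscher \cite{Lie09} found another proof. Short proofs were given
in 2006 by Skeide \cite{Ske06a} and by Arveson \cite{Arv06}, and were combined in
\cite{Ske06b}. The later extensions to other semigroups by Murugan and Sundar
\cite{MS18} and by Sundar \cite{Sun24} build on these two constructions.

For Hilbert modules, Skeide \cite[Theorem 4.10]{Ske07} proved that a continuous
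product system of correspondences over a unital $C^*$--algebra, together with its
continuous structure, always comes from a strictly continuous $E_0$--semigroup
on the adjointable operators of a Hilbert module with a unit vector. His proof
adapts \cite{Arv06}. A gap in the identification of the continuous structure was
closed in \cite[Theorem 2.2]{Ske09}. So completed, it is the simplest proof of
this theorem that we know of.

The short proofs just mentioned all work with time modulo a period, and much of
the labour in \cite{Ske07} goes into cutting sections and continuing them
periodically. The purpose of these notes is to prove Skeide's theorem without any
periodicity. The compactly supported continuous sections form a module on which
the product system acts by right multiplication. This action has every property
we need except nondegeneracy. Left multiplication by a unit vector is an isometry
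that commutes with the action and moves supports to the right. Once this isometry
is made invertible, the action becomes nondegenerate. The only approximation in
the construction is piecewise linear interpolation.

Sections \ref{algSEC} and \ref{contSEC} reduce the theorem to the existence of a
continuous left dilation. This reduction is known in substance; we prove it in
full. The new argument is in Section \ref{conSEC}, and Section \ref{remSEC}
compares it with the earlier one. We use no result about product systems, only
completions and internal tensor products of Hilbert modules as in
\cite[Chapters 1 and 4]{Lan95}.

\section{The product system of a left dilation}\label{algSEC}

Throughout, $\cB$ is a unital $C^*$--algebra and $\R_+=[0,\infty)$. A
\hl{correspondence} over $\cB$ is a Hilbert $\cB$--module with a unital left
action of $\cB$ by adjointable operators. An \hl{isometry} is a module map that
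preserves inner products; it need not be adjointable. A \hl{unit vector} is a
vector $\xi$ with $\AB{\xi,\xi}=\U$. If $\AB{x,x}$ is invertible, then $x$ can be
\hl{normalized} to the unit vector $x\AB{x,x}^{-1/2}$. We write $xy^*$ for the
operator $z\mapsto x\AB{y,z}$.

A \hl{product system} \cite{BS00} is a family $E^\odot=(E_t)_{t\in\R_+}$ of
correspondences over $\cB$, with $E_0=\cB$, together with bimodule unitaries
$E_s\odot E_t\to E_{s+t}$, written $x_s\odot y_t\mapsto x_sy_t$. This product is
required to be associative and to be the bimodule operation when $s=0$ or $t=0$.
In particular,
\begin{equation}\label{ps}
\AB{x_sy_t,x'_sy'_t}=\AB{y_t,\AB{x_s,x'_s}y'_t},
\qquad
E_{s+t}=\cls E_sE_t.
\end{equation}
An \hl{isomorphism} of product systems is a family of bimodule unitaries that
respects the products and is the identity at time $0$.

Let $\Ba(E)$ be the algebra of adjointable operators on a Hilbert $\cB$--module
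$E$. An \hl{$E_0$--semigroup} on $\Ba(E)$ is a semigroup
$\vt=(\vt_t)_{t\in\R_+}$ of unital $*$--endomorphisms, with $\vt_0=\id$, each of
which is \hl{strict}: the vectors $\vt_t(xy^*)z$ are total in $E$. Given a unit
vector $\xi\in E$, the product system \hl{associated} with $\vt$ \cite{Ske02}
consists of the modules $E^\vt_t:=\vt_t(\xi\xi^*)E$ with the left action and the
product
\[
b\cdot y:=\vt_t(\xi b\xi^*)y,
\qquad
x\cdot y:=\vt_t(x\xi^*)y
\qquad(b\in\cB,\ x\in E^\vt_s,\ y\in E^\vt_t).
\]
Here $E^\vt_0=\xi\cB$ is identified with $\cB$.

\begin{defi}
An \hl{action} of $E^\odot$ on a pre-Hilbert $\cB$--module $D$ is a family of
bilinear maps $D\times E_t\to D$, $(x,y_t)\mapsto xy_t$, which is the module
operation for $t=0$ and satisfies
\begin{equation}\label{act}
(xy_s)z_t=x(y_sz_t),
\qquad
\AB{xy_t,x'y'_t}=\AB{y_t,\AB{x,x'}y'_t}.
\end{equation}
Following \cite{Ske07}, we call an action on a Hilbert module $E$ a
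\hl{left dilation} if $E=\cls EE_t$ for all $t$.
\end{defi}

By \eqref{act} we have $\norm{xy_t}\le\norm{x}\,\norm{y_t}$, so every action
extends to the completion.

\begin{prop}\label{algprop}
Given a left dilation of $E^\odot$ to $E$ and a unit vector $\xi\in E$, there is
an $E_0$--semigroup $\vt$ on $\Ba(E)$ with $\vt_t(a)(xy_t)=(ax)y_t$. The maps
$w_t\colon y_t\mapsto\xi y_t$ form an isomorphism from $E^\odot$ onto
$(E^\vt_t)_{t\in\R_+}$.
\end{prop}

\begin{proof}
The map $v_t\colon x\odot y_t\mapsto xy_t$ is a unitary $E\odot E_t\to E$, so
$\vt_t(a):=v_t(a\odot\id)v_t^*$ is a unital $*$--endomorphism with the stated
property, and $\vt_0=\id$. Both $\vt_t(\vt_s(a))$ and $\vt_{s+t}(a)$ send
$xy_sz_t$ to $(ax)y_sz_t$, so they agree. Strictness follows from
\begin{equation}\label{key}
\vt_t(x\xi^*)(\xi y_t)=xy_t.
\end{equation}
By \eqref{act}, $w_t$ is an isometry. Its range lies in $E^\vt_t$ by \eqref{key}
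with $x=\xi$. It is all of $E^\vt_t$ because it is closed and
$\vt_t(\xi\xi^*)(xy_t)=\xi(\AB{\xi,x}y_t)$. Taking $x=\xi b$ and $x=\xi x_s$ in
\eqref{key} gives $b\cdot w_ty_t=w_t(by_t)$ and
$w_sx_s\cdot w_ty_t=w_{s+t}(x_sy_t)$. Finally, $w_0b=\xi b$.
\end{proof}

\section{Continuous left dilations}\label{contSEC}

We use the notion of continuity from \cite[Definition 3.1]{Ske07}.

\begin{defi}
Let $E^\odot$ be a product system with isometries
$i_t\colon E_t\to\widehat{E}$ into a fixed Hilbert $\cB$--module. Call a section
$x=(x_t)_{t\in\R_+}$, $x_t\in E_t$, \hl{continuous} if $t\mapsto i_tx_t$ is norm
continuous. The product system is \hl{continuous} if the following hold.
\begin{enumerate}
\item[(C1)] Each vector of each $E_t$ is the value at $t$ of a continuous section.
\item[(C2)] If $x$ and $y$ are continuous sections, then
$(s,t)\mapsto i_{s+t}(x_sy_t)$ is continuous.
\end{enumerate}
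Its \hl{continuous structure} is the set of its continuous sections. An action
on $D$ is \hl{continuous} if $t\mapsto xy_t$ is norm continuous for every
$x\in D$ and every continuous section $y$.
\end{defi}

Continuous sections are locally bounded, so continuity of an action passes to the
completion.

An $E_0$--semigroup is \hl{strictly continuous} if $t\mapsto\vt_t(a)x$ is
continuous for all $a\in\Ba(E)$ and $x\in E$. (As the $\vt_t$ are contractive
$*$--maps, this is continuity of $t\mapsto\vt_t(a)$ in the strict topology.) The
continuous structure of the associated product system is then, by definition,
the one given by the inclusions $E^\vt_t\subset E$.

The first part of the next proof follows \cite[Corollary 4.8]{Ske07}. The second
is a pointwise form of the argument for \cite[Theorem 2.2]{Ske09}.

\begin{prop}\label{contprop}
In Proposition \ref{algprop}, suppose that $E^\odot$ and the left dilation are
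continuous. Then $\vt$ is strictly continuous, and a section $x$ of $E^\odot$ is
continuous if and only if $t\mapsto w_tx_t\in E$ is continuous.
\end{prop}

\begin{proof}
Fix $s\in\R_+$. For $x\in E$ and a continuous section $y$,
\[
\bigl(\vt_t(a)-\vt_s(a)\bigr)(xy_s)
=\vt_t(a)(xy_s-xy_t)+\bigl((ax)y_t-(ax)y_s\bigr)
\longrightarrow0\qquad(t\to s).
\]
By (C1) the vectors $xy_s$ are total in $E$, and $\norm{\vt_t(a)}\le\norm{a}$.
Hence $\vt$ is strictly continuous.

If a section $x$ is continuous, then so is $t\mapsto\xi x_t$, by hypothesis.
Conversely, let $t\mapsto\xi x_t$ be continuous. Fix $s$ and take a continuous
section $y$ with $y_s=x_s$. Then
\[
\norm{i_tx_t-i_ty_t}=\norm{x_t-y_t}=\norm{\xi x_t-\xi y_t}\longrightarrow0
\qquad(t\to s),
\]
so $i_tx_t\to i_sy_s=i_sx_s$.
\end{proof}

\section{The construction}\label{conSEC}

\begin{rem}
Arveson \cite{Arv06} and Skeide \cite{Ske07} fix a unit vector $e\in E_1$ and
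consider \emph{stable} sections, those with $x_{\alpha+1}=ex_\alpha$ for large
$\alpha$. The inner product is an integral over one period. In \cite{Ske06b} the
resulting space is described as an inductive limit of the spaces
$\int_m^{m+1}E_\alpha\,d\alpha$, and this is the earlier work closest to ours.
These spaces are not invariant under the product system, so the action can be
written down only after cutting and reassembling sections.

From these papers we keep the idea of multiplying by $e$ on the side opposite to
the action. Stability forces this multiplication to be the \emph{identity}. Our
point is that it only has to be \emph{invertible}. So we may start from the
regular module, where the action is already present, and apply the classical
inductive limit that turns an isometry into a unitary (see, for instance,
\cite{Lac00}). The regular module itself goes back to Arveson \cite{Arv90a} and,
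for correspondences, to Hirshberg \cite{Hir04}.
\end{rem}

Let $E^\odot$ be a continuous product system. The \hl{regular module} $D$
consists of the continuous sections $x$ with $x_0=0$ and $x_\alpha=0$ for all
large $\alpha$. It is a pre-Hilbert $\cB$--module with pointwise operations and
\[
\AB{x,x'}:=\int_0^\infty\AB{x_\alpha,x'_\alpha}\,d\alpha,
\]
the Riemann integral of a continuous function of compact support. If $x$
vanishes on $[R,\infty)$, then
\begin{equation}\label{sup}
\norm{x}\le\sqrt{R}\,\sup\nolimits_\alpha\norm{x_\alpha}.
\end{equation}
For $x\in D$ and $y_t\in E_t$ define sections $xy_t$ and $y_tx$ that vanish for
$\alpha<t$ and are given by
\[
(xy_t)_\alpha:=x_{\alpha-t}y_t,
\qquad
(y_tx)_\alpha:=y_tx_{\alpha-t}
\qquad(\alpha\ge t).
\]

\begin{prop}\label{regprop}
The sections $xy_t$ and $y_tx$ belong to $D$, and $(x,y_t)\mapsto xy_t$ is a
continuous action on $D$. For a unit vector $e\in E_\tau$, the map
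$S\colon x\mapsto ex$ is an isometry of $D$ with $S(xy_t)=(Sx)y_t$.
\end{prop}

\begin{proof}
By (C1) we may assume that $y_t$ is the value of a continuous section $y$. The
function $(\alpha,t)\mapsto i_\alpha(xy_t)_\alpha$ is continuous on the closed set
$\{\alpha\ge t\}$ by (C2). It vanishes on the closed set $\{\alpha\le t\}$
because $x_0=0$. So it is continuous on $\R_+^2$, and $xy_t\in D$. The same
argument gives $y_tx\in D$. For $t$ in a compact interval, the $xy_t$ vanish
outside a common compact interval. Uniform continuity and \eqref{sup} therefore
show that $t\mapsto xy_t$ is continuous.

Integrating the first identity in \eqref{ps} gives
$\AB{xy_t,x'y'_t}=\AB{y_t,\AB{x,x'}y'_t}$ and $\AB{ex,ex'}=\AB{x,x'}$. The
identities $(xy_s)z_t=x(y_sz_t)$ and $e(xy_t)=(ex)y_t$ hold pointwise, by
associativity in $E^\odot$.
\end{proof}

By (C1), fix a continuous section $z$ with $z_0=\U$. For $\delta>0$ let
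\[
h_\delta(\gamma):=\max\{0,\,1-|\gamma/\delta-1|\}
\]
be the tent function on $[0,2\delta]$, and define $f^\delta\in D$ by
$f^\delta_\gamma:=h_\delta(\gamma)z_\gamma$.

\begin{lem}\label{intlem}
If $t>0$ and $x\in D$ vanishes on $[0,t]$, then $x\in\cls DE_t$.
\end{lem}

\begin{proof}
Let $x$ vanish on $[R,\infty)$. For $0<\delta\le t$, we interpolate the values
$x_{k\delta}\in E_{k\delta}$ by the finite sum
\[
x^\delta:=\sum_{k\ge0}f^\delta x_{k\delta}\in D.
\]
Only terms with $k\delta>t$ contribute. For these,
$x_{k\delta}\in\cls E_{k\delta-t}E_t$, and so $x^\delta\in\cls DE_t$.

The sum $\sum_{k\ge0}h_\delta(\alpha-k\delta)$ equals $1$ for $\alpha\ge\delta$.
For $\alpha<\delta$ it is at most $1$, and $x_\alpha=0$. Thus, for all $\alpha$,
\[
x_\alpha-x^\delta_\alpha
=\sum_{0\le k\le\alpha/\delta}h_\delta(\alpha-k\delta)\,
(x_\alpha-z_{\alpha-k\delta}x_{k\delta}),
\]
and consequently
\[
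\sup\nolimits_\alpha\norm{x_\alpha-x^\delta_\alpha}
\le\sup\bigl\{\norm{x_{\gamma+\beta}-z_\gamma x_\beta}\colon
0\le\gamma\le2\delta,\ \beta\ge0\bigr\}.
\]
The function $(\gamma,\beta)\mapsto\norm{x_{\gamma+\beta}-z_\gamma x_\beta}$ is
continuous by (C2), and it vanishes if $\gamma=0$ or $\beta\ge R$. By uniform
continuity, the right-hand side tends to $0$ with $\delta$. Since $x-x^\delta$
vanishes on $[R+2t,\infty)$, \eqref{sup} gives $x^\delta\to x$.
\end{proof}

The section $z$ also supplies the two unit vectors we need. Choose $\tau>0$ such
that $\AB{z_\gamma,z_\gamma}\ge\frac12\U$ for $0\le\gamma\le2\tau$. Then
$\AB{z_\tau,z_\tau}$ is invertible, and so is
$\AB{f^\tau,f^\tau}\ge\frac12\bigl(\int h_\tau^2\bigr)\U$. Normalizing $z_\tau$
and $f^\tau$, we get unit vectors $e\in E_\tau$ and $\omega\in D$.

Put $Sx:=ex$, and let $E$ be the completed inductive limit of
\[
D\xrightarrow{\ S\ }D\xrightarrow{\ S\ }D\xrightarrow{\ S\ }\cdots.
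\]
So $E$ is a Hilbert $\cB$--module with isometries $j_n\colon D\to E$ $(n\ge0)$
such that $j_n=j_{n+1}S$ and the increasing union $\bigcup_nj_nD$ is dense. One
may think of $j_nx$ as the fraction $e^{-n}x$. The module $E$ contains the unit
vector $\xi:=j_0\omega$.

\begin{prop}\label{dilprop}
The formula $(j_nx)y_t:=j_n(xy_t)$ defines a continuous left dilation of
$E^\odot$ to $E$.
\end{prop}

\begin{proof}
If $j_nx=j_{n+m}x'$, then $x'=S^mx$. Since $S$ commutes with the action on $D$,
the formula is well defined. Any two vectors of $\bigcup_nj_nD$ lie in a common
$j_nD$. So, by Proposition \ref{regprop}, we obtain a continuous action on this
union, and hence on $E$.

Given $x\in D$ and $t>0$, choose $m$ with $m\tau\ge t$. Then $S^mx$ vanishes on
$[0,t]$, and Lemma \ref{intlem} yields
\[
j_nx=j_{n+m}(S^mx)\in\cls j_{n+m}(DE_t)\subset\cls EE_t.
\]
Thus $E=\cls EE_t$ for $t>0$. For $t=0$ this is trivial.
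\end{proof}

Propositions \ref{dilprop}, \ref{algprop} and \ref{contprop} together prove
Skeide's theorem.

\begin{thm}\label{mthm}
Let $E^\odot$ be a continuous product system of correspondences over a unital
$C^*$--algebra $\cB$. Then there are a Hilbert $\cB$--module $E$ with a unit
vector and a strictly continuous $E_0$--semigroup $\vt$ on $\Ba(E)$ such that
$E^\odot$ is isomorphic to the product system associated with $\vt$, by an
isomorphism that maps the set of continuous sections onto the set of continuous
sections.
\end{thm}

\section{Concluding remarks}\label{remSEC}

Theorem \ref{mthm} has the hypotheses and the conclusion of
\cite[Theorem 4.10]{Ske07}. In particular, there is no countability assumption
and the left actions need not be faithful. Propositions \ref{algprop} and
\ref{contprop} hold for every unit vector of $E$, so the conclusion does not
depend on which one is used to form the associated product system.

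Several steps of \cite{Ske07} have no counterpart here. We do not construct a
continuous section of unit vectors on all of $\R_+$ (Lemma 3.2 there). We do not
need sections with jumps (Proposition 4.2), nor stable sections, their null space
and the independence of their inner product from the interval of integration, nor
the density of periodic continuations (Proposition 4.3). The two main analytic
steps become shorter. For surjectivity (Proposition 4.6), one chooses there a
factorization at each time, extends the factors to sections, and patches them
along a finite cover. Here the single formula
$x=\lim_{\delta\to0}\sum_kf^\delta x_{k\delta}$ does this work. For continuity
(Proposition 4.7), an integral is split there into three parts to isolate the
jumps. Here it suffices that a continuous function on a compact rectangle is
uniformly continuous.

What we give up is the relation $ex=x$. On our module, multiplication by $e$
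induces the unitary $U\colon j_nx\mapsto j_nSx$, with inverse
$j_nx\mapsto j_{n+1}x$. For $\cB\ne\{0\}$ it is not the identity, since
$\AB{\xi,U^2\xi}=\AB{\omega,S^2\omega}=0$. Theorem \ref{mthm} makes no use of that
relation, and we do not claim that our semigroup is conjugate to the one in
\cite{Ske07}. Nor do we address the extensions to $\sigma$--unital algebras in
\cite{Ske09} and to von Neumann algebras in \cite{Ske16}.

\end{document}
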